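\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{vol}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Volume growth orders and noncollapsed universal covers]{The volume growth orders of manifolds with nonnegative Ricci curvature and noncollapsed universal cover}
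\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all possible values of the infimum $\alpha$ and the supremum $\beta$ of the volume growth order of an open manifold with nonnegative Ricci curvature whose universal cover has Euclidean volume growth. If $\alpha<4$, then $\alpha=\beta$ is an integer. In general the interval $[\alpha,\beta]$ contains an integer. There is no other restriction: every remaining pair with $\alpha<\beta$ occurs for a manifold with positive Ricci curvature and fundamental group $\Z$. This settles a question of Ye.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an open (complete and noncompact) $n$-manifold with $\Ric\geq0$. Its volume growth lies between linear and Euclidean. Thus the infimum and the supremum of its volume growth order,
\[
\IV(M)=\liminf_{R\to\infty}\frac{\ln\V(B_R(p))}{\ln R},\qquad
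\SV(M)=\limsup_{R\to\infty}\frac{\ln\V(B_R(p))}{\ln R},
\]
lie in $[1,n]$. The Riemannian universal cover $\tilde M$ is called \emph{noncollapsed} if $\V(B_R(\tilde p))\geq cR^n$ for some $c>0$ and all $R$. In this paper we find all the restrictions that this condition places on $\IV(M)$ and $\SV(M)$.

The first restriction was discovered by Ye.

\begin{thm}\cite{Ye}\label{ye}
Let $M$ be an open $n$-manifold with $\Ric\geq0$ and $\IV(M)<2$. If $\tilde M$ is noncollapsed, then $M$ is flat and its soul has dimension $n-1$.
\end{thm}

In particular $\IV(M)=\SV(M)=1$, and Ye asked whether this reflects a general quantization.

\begin{quest}\cite[Question 1.3]{Ye}\label{question}
If $\Ric\geq0$ and $\tilde M$ is noncollapsed, must $\IV(M)$ and $\SV(M)$ be the same integer?
\end{quest}

H.~Huang and X.-T.~Huang gave a positive answer when $\IV(M)<3$.

\begin{thm}\cite{HH2}\label{hh}
Let $M$ be an open $n$-manifold with $\Ric\geq0$ and $\IV(M)<3$. If $\tilde M$ is noncollapsed, then it splits off $\R^{n-2}$.
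\end{thm}

Our main result is the complete list of possibilities.

\begin{mainthm}\label{classification}
A pair of real numbers $(\alpha,\beta)$ equals $(\IV(M),\SV(M))$ for some open manifold $M$ with $\Ric\geq0$ and noncollapsed universal cover if and only if one of the following holds:
\begin{enumerate}
\item $\alpha=\beta\in\{1,2,3\}$;
\item $4\leq\alpha\leq\beta$, and the interval $[\alpha,\beta]$ contains an integer.
\end{enumerate}
\end{mainthm}

Euclidean spaces realize the listed pairs with $\alpha=\beta$. So Theorem \ref{classification} follows from the next three theorems. The first extends the quantization in Theorems \ref{ye} and \ref{hh} to its optimal range.

\begin{mainthm}\label{gap}
Let $M$ be an open $n$-manifold with $\Ric\geq0$ and noncollapsed universal cover. If $\IV(M)<4$, then $\IV(M)=\SV(M)=v$ for some $v\in\{1,2,3\}$, and $\pi_1(M)$ contains $\Z^{n-v}$ with finite index.
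\end{mainthm}

The second needs no bound on the growth of $M$.

\begin{mainthm}\label{integer}
Let $M$ be an open manifold with $\Ric\geq0$ and noncollapsed universal cover. Then $[\IV(M),\SV(M)]$ contains an integer. In particular, if the volume growth order of $M$ exists, it is an integer.
\end{mainthm}

The third shows that the order need not exist, even for the simplest infinite fundamental group.

\begin{mainthm}\label{examples}
Let $4\leq\alpha<\beta$, and assume that $[\alpha,\beta]$ contains an integer. There is an open manifold $M$ of dimension $\lceil\beta\rceil+1$ with $\Ric>0$, $\pi_1(M)=\Z$ and noncollapsed universal cover, such that $\IV(M)=\alpha$ and $\SV(M)=\beta$.
\end{mainthm}

If $\pi_1(M)$ is infinite and finitely generated, then $\SV(M)\leq n-1$ by \eqref{orbit} below. So the dimension in Theorem \ref{examples} is the least possible.

\begin{cor}
The answer to Question \ref{question} is positive for $n\leq5$ and negative for every $n\geq6$.
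\end{cor}

Indeed, for $n\geq6$ multiply the example with $(\alpha,\beta)=(4,5)$ by a flat torus. For $n\leq5$, Theorem \ref{gap} leaves only the case $n=5$, $\IV(M)\geq4$. Then $\pi_1(M)$ is finitely generated by Huang \cite[Theorem 1.1]{Huang}. Hence both orders are $5$ if it is finite, and both are $4$ otherwise.

\begin{rem}
By Lemma \ref{average}, the orbits of the base point in the equivariant asymptotic cones of our examples are not all Euclidean spaces of one dimension. The contrary assertion in the preprint \cite[Theorem 2.3]{preprint} therefore does not hold.
\end{rem}

We now describe the proofs and the earlier ideas that they use.

Theorem \ref{gap} is proved in Section \ref{sec:gap}. The growth order of $M$ can increase only if an asymptotic orbit of $\pi_1(M)$ rolls up into a cylinder, and this adds a circle to the isotropy group. For the order to decrease again, the isotropy group must acquire a fixed direction. On a $3$-dimensional cross-section this is topologically impossible. We use a form of Pan's critical rescaling argument \cite{Pan1} and the regularity theory of Bru\`e--Pigati--Semola \cite{BPS}. The stability of finite isotropy groups, and of circle actions with a fixed point, was used by Huang--Huang \cite{HH1} and Huang \cite{Huang} in dimensions four and five.

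Theorem \ref{integer} is proved in Section \ref{sec:escape}. Measured in the escape norm, a deck transformation behaves like a translation up to some scale and like a rotation at all larger scales. With the Gleason lemmas of Breuillard--Green--Tao \cite{BGT}, this shows that the orbit growth exponent has bounded variation after a logarithmic blow-down. A theorem of Tao \cite{Tao} then gives integrality.

Theorem \ref{examples} is proved in Sections \ref{sec:blocks}--\ref{sec:examples}. We alternately add a flat circle to the end of $M$ and roll one up. Rolling up twists the end, and the twist has to be removed. This outline is inspired by the counterexample of Bru\`e--Naber--Semola to the Milnor conjecture \cite{BNS}. Here the untwisting must lose almost no volume. We achieve this by changing the cross-section from a sphere to a sphere bundle over $S^2$, and then back to a sphere with a different torus action. Slowly varying cross-sections, and cross-sections that change topology, come from Colding--Naber \cite{CN}. Our caps are close to the cores of Perelman \cite{Perelman} and Burdick \cite{Burdick}.

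\tableofcontents

\section{Proof of Theorem \ref{gap}}\label{sec:gap}

In this section and the next, $M$ is an open $n$-manifold with $\Ric\geq0$, and its universal cover $(\tilde M,\tilde p)$ is noncollapsed. Let $\Gamma$ be the deck group. Put
\[
|g|=\dist(\tilde p,g\tilde p),\qquad \Gamma(R)=\{g:|g|\leq R\},\qquad \phi(t)=\ln\#\Gamma(e^t).
\]
The fundamental domain argument of \cite{Anderson} (see \cite[Section 2.3]{HH2}) gives, for $s,t\geq0$,
\begin{equation}\label{orbit}
\phi(t)=nt-\ln\V(B_{e^t}(p))+O(1),\qquad 0\leq\phi(t+s)-\phi(t)\leq ns+O(1).
\end{equation}

Let $x(t)=(e^{-t}\tilde M,\tilde p,\Gamma)$. Let $\Omega$ be the compact set of equivariant Gromov--Hausdorff limits $(Y,y,G)$ of $x(t)$ as $t\to\infty$ \cite{FY}. We use the following facts.

\begin{itemize}
\item[(F1)] \cite{CC,CCI,Colding} $Y$ is a metric cone with vertex $y$. If $\R^k$ is its maximal Euclidean factor, then $\mathrm{Isom}(Y)=\R^k\rtimes O_Y$, where the stabilizer $O_Y$ of $y$ is a compact Lie group. If $k\geq n-1$, then $\tilde M=\R^n$.
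\item[(F2)] \cite[Theorem 0.8]{PR} There is $\epsilon_0\in(0,\frac1{10})$ such that no nontrivial group of isometries of any $e^{-t}\tilde M$, or of any $Y$, moves every point of the unit ball by at most $10\epsilon_0$.
\item[(F3)] \cite{MRW,Harvey} If isometric actions of compact Lie groups $K_j$ on compact spaces converge to an action of a compact Lie group $K$, the approximations $K_j\to K$ can be chosen to be continuous homomorphisms for large $j$. For isotropy groups of our cones they are injective, by (F2).
\item[(F4)] \cite{BPS} If $Y=\R^{n-3}\times C(Z)$, then $Z$ is homeomorphic to $S^2$. If $Y=\R^{n-4}\times C(Z)$, then $Z$ is a closed topological $3$-manifold, and $B_r(z)\subset Z$ is contractible in $B_{Cr}(z)$ for $r\leq1/C$, with $C$ depending only on $\tilde M$.
\end{itemize}

We write isometries of $Y$ as pairs $(v,\rho)$, with translation part $v\in\R^k$ and rotation part $\rho\in O_Y$. By Kapovitch--Wilking \cite{KW}, $\Gamma$ has a nilpotent subgroup of finite index. Passing to it changes $\phi$ by $O(1)$. So in the rest of this section we assume that $\Gamma$, and hence every $G$, is nilpotent.

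For $\xi=(Y,y,G)\in\Omega$ put $\xi^t=(e^{-t}Y,y,G)$. Equivalently, keep $Y$ and multiply all translation parts by $e^{-t}$. Let $K(\xi)=G\cap O_Y$. Let $\Omega_0$ consist of the $\xi$ with $G=V\rtimes K(\xi)$ for a linear subspace $V\subset\R^k$. For such $\xi$ put $d(\xi)=\dim V$.

\begin{lem}\label{limits}
As $t\to\pm\infty$, $\xi^t$ converges to some $\xi^\pm\in\Omega_0$. The orbit of $\xi^-$ is $T_y(Gy)$, and $K(\xi^-)=K(\xi)$. The group $K(\xi^+)$ is the closure of the group of rotation parts of $G$.
\end{lem}
\begin{proof}
The orbit $Gy$ is a closed submanifold of $\R^k$, so its blow-up is its tangent space. A closed group of Euclidean isometries acts cocompactly on some affine subspace, so the blow-down of $Gy$ is also a linear subspace. In both cases, a subsequential limit group contains the stated compact group and has all its rotation parts in it. Such a group is determined by its orbit.
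\end{proof}

Thus $\Omega_0$ is the fixed set of the flow $\xi\mapsto\xi^t$, and it is compact. For $\xi\in\Omega_0$ write $Y=V\times C(Z)$. In a nilpotent Lie group, compact subgroups centralize the identity component, because their adjoint action is both unipotent and semisimple. Hence $K(\xi)$ acts trivially on $V$ and effectively on $Z$. If $\xi_j\to\xi$ in $\Omega_0$, then $V_j\to V$ and $(Z_j,K(\xi_j))\to(Z,K(\xi))$. In particular $d$ is locally constant.

\begin{lem}\label{average}
$n-\max d\leq\IV(M)\leq\SV(M)\leq n-\min d$.
\end{lem}
\begin{proof}
A weak limit of the time averages $T^{-1}\int_0^T\delta_{x(t)}\,dt$ is a flow-invariant probability measure on $\Omega$. By Lemma \ref{limits} it is supported in $\Omega_0$. So $x(t)$ lies in any given neighborhood of $\Omega_0$ for a set of $t$ of density one.

Fix $L$. Suppose that $x(t)$ is close enough to some $\xi\in\Omega_0$. Covering and packing $\Gamma(e^{t+L})\tilde p$ by balls of radius $e^t$ centered on the orbit gives $\phi(t+L)-\phi(t)=d(\xi)L+O(1)$, with an error independent of $L$. Average over $t\in[0,T]$, let $T\to\infty$ and then $L\to\infty$, and use \eqref{orbit}.
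\end{proof}

The next lemma is a version of Pan's critical rescaling argument; compare \cite[Section 2.2]{Huang}.

\begin{lem}\label{chain}
Let $\Omega_0$ be the disjoint union of nonempty closed sets $\mathcal A$ and $\mathcal A'$. Then some $\xi\in\Omega$ has $\xi^-\in\mathcal A$ and $\xi^+\in\mathcal A'$. Consequently, a locally constant function $F$ on $\Omega_0$ with $F(\xi^+)\geq F(\xi^-)$ for all $\xi\in\Omega$ is constant.
\end{lem}
\begin{proof}
For $j\geq j_0$ the closed $1/j$-neighborhoods $\mathcal A_j,\mathcal A'_j$ are disjoint. Call $[s,t]\subset[0,\infty)$ a $j$-passage if $x(s)\in\mathcal A_j$, $x(t)\in\mathcal A'_j$, and $x$ avoids both sets on $(s,t)$. For fixed $j$, the $j$-passages have bounded length. Otherwise a limit would give a trajectory that stays away from $\Omega_0$, contradicting Lemma \ref{limits}.

For each $i$ choose an $i$-passage in $[i,\infty)$. Inside it choose nested $j$-passages for $j=i-1,\dots,j_0$, and a point $t_i$ in the smallest. Let $\xi$ be a subsequential limit of $x(t_i)$. For every $j$, its backward trajectory meets $\mathcal A_j$ and its forward trajectory meets $\mathcal A'_j$. Hence $\xi^-\in\mathcal A$ and $\xi^+\in\mathcal A'$. For the last assertion take $\mathcal A=\{F=\max F\}$.
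\end{proof}

\begin{lem}\label{order}
The order $|K(\xi)|\in\mathbb N\cup\{\infty\}$ is constant on $\Omega_0$.
\end{lem}
\begin{proof}
For each integer $j$, the condition $|K|\leq j$ is closed, and it is open by (F3). Since $K(\xi^-)\subset K(\xi^+)$, Lemma \ref{chain} applies to $\min(|K|,j)$.
\end{proof}

We write $K_0$ for the identity component of $K=K(\xi)$.

\begin{lem}\label{clopen}
Assume that $\dim K\geq1$ on $\Omega_0$. The set
\[
\mathcal B=\{\xi\in\Omega_0: d(\xi)=n-4,\ K_0\text{ fixes a point of }Z,\ |K/K_0|\leq4\}
\]
is open and closed in $\Omega_0$, and $K_0$ is a circle for $\xi\in\mathcal B$.
\end{lem}
\begin{proof}
The group $K_0$ is a torus. An effective $T^2$-action on a closed topological $3$-manifold has no fixed point \cite{Mostert}. So $K_0$ is a circle on $\mathcal B$.

Let $\xi_j\to\xi$ in $\Omega_0$. If $\xi_j\in\mathcal B$, a limit of the groups $K_{j,0}$ is a connected subgroup of index at most $4$ with a fixed point. Hence $\xi\in\mathcal B$.

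Conversely let $\xi\in\mathcal B$. The embeddings $K_j\to K$ of (F3) map $K_{j,0}$ onto $K_0$. So $|K_j/K_{j,0}|\leq4$, and there are $z_j\in Z_j$ whose $K_{j,0}$-orbits have diameter less than $\epsilon_j\to0$. Suppose that the circle $K_{j,0}$ has no fixed point. By compactness its isotropy groups have bounded order, so some subgroup $\Z_p$ of prime order acts freely on $Z_j$. Give $S^5$ a free $\Z_p$-cell structure, and map its vertices equivariantly to the orbit of $z_j$. For large $j$, (F4) extends this map equivariantly over one orbit of cells at a time, with the $i$-skeleton landing in the ball of radius $(C+1)^i\epsilon_j$ about $z_j$. But by Dold's theorem \cite{Dold} there is no equivariant map from $S^5$ to a $3$-dimensional free $\Z_p$-space. Hence $\xi_j\in\mathcal B$ for large $j$.
\end{proof}

\begin{lem}\label{normal}
Let $\xi=(Y,y,G)\in\Omega$ and $V=T_y(Gy)$. If $Gy\neq V$, then $K(\xi)$ fixes a nonzero vector of $\R^k$ orthogonal to $V$.
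\end{lem}
\begin{proof}
Otherwise all fixed points of $K$ in $\R^k$ lie in $V$. Since $K$ centralizes $G_0$, we get $G_0y\subset V$, and so $G_0y=V$. Let $H\subset G$ be the stabilizer of this component of $Gy$. It is a proper subgroup of a nilpotent group, so some $g\notin H$ normalizes it. Then $gV$ is a $K$-invariant affine subspace disjoint from $V$. Its point nearest to $y$ is fixed by $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For flat $M$ the theorem follows from the soul theorem and Bieberbach's theorem. So by (F1) we may assume that $k\leq n-2$ for every cone. By Lemma \ref{average}, $\max d\geq n-3$. We claim that $d$ is constant.

Suppose not. Lemma \ref{chain} gives $\xi=(Y,y,G)$ with $d(\xi^-)=\max d>d(\xi^+)$. Then $G_0y$ is not an affine subspace. This forces $k=n-2$ and $d(\xi^-)=n-3$. The homogeneous hypersurface $G_0y\subset\R^{n-2}$ is a round cylinder $\R^a\times S^b$, and $b=1$ because $G_0$ is nilpotent. Hence $d(\xi^+)=n-4$.

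The group $K(\xi)$ fixes $G_0y$ pointwise, so it acts trivially on $\R^{n-2}$. The image of $K(\xi^+)$ in $O(n-2)$ has positive dimension. Thus $\dim K(\xi^+)>\dim K(\xi^-)$. By Lemma \ref{order}, $\dim K\geq1$ on all of $\Omega_0$, and so $\dim K(\xi^+)\geq2$.

By Lemma \ref{clopen}, the set $\mathcal A=\{d=n-4\}\setminus\mathcal B$ is open and closed. It contains $\xi^+$ but not $\xi^-$. Lemma \ref{chain} gives $\zeta\in\Omega$ with $\zeta^-\in\mathcal A$ and $\zeta^+\notin\mathcal A$. There are two cases.

If the orbit of $\zeta$ is a linear subspace, then $\zeta^-$ and $\zeta^+$ have the same $V$ and $Z$. So $\zeta^+\in\mathcal B$. Since $K(\zeta^-)$ is a positive-dimensional subgroup of $K(\zeta^+)$, we get $\zeta^-\in\mathcal B$.

Otherwise, Lemma \ref{normal} shows that the cross-section $Z$ of $\zeta^-$ is a spherical suspension whose poles are fixed by $K(\zeta^-)$. This group acts effectively on the equator, which is a $2$-sphere by (F4). By Ker\'ekj\'art\'o's theorem \cite{Kolev} it is isomorphic to a closed subgroup of $O(3)$. Having positive dimension, it has at most four components. Again $\zeta^-\in\mathcal B$.

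Both cases contradict $\zeta^-\in\mathcal A$. So $d$ is a constant $n-v$ with $v\in\{2,3\}$, and $\IV(M)=\SV(M)=v$ by Lemma \ref{average}.

It remains to identify $\Gamma$. We claim that $K(\xi^+)=K(\xi)$ for all $\xi\in\Omega$. For finite groups this is Lemma \ref{order}. Otherwise every $K$ is an infinite compact nilpotent group acting effectively on $S^1$ or $S^2$, so it has dimension one. As in Lemma \ref{clopen}, $|K/K_0|$ is then locally constant on $\Omega_0$. By Lemma \ref{chain} it is constant, which proves the claim.

So each $G$ contains its rotation parts, and $Gy$ is a closed subgroup of $\R^k$. Its identity component and its span both have dimension $n-v$. Hence $Gy$ is a Euclidean factor $\R^{n-v}$ for every element of $\Omega$. By Pan's theorem \cite{Pan2}, in the form given in \cite[Section 2.5]{HH2}, this implies that $\Gamma$ contains $\Z^{n-v}$ with finite index.
\end{proof}

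\section{Escape norms and orbit growth}\label{sec:escape}

In this section we prove Theorem \ref{integer}. The \emph{escape norm} of a symmetric set $A\subset\Gamma$ containing $1$ is
\[
\|g\|_A=1/\inf\{j\geq1:g^j\notin A\}.
\]
Let $U_t$ be the set of $g\in\Gamma$ that move each point of $B_{e^t}(\tilde p)$ by at most $\epsilon_0e^t$. Write $\|g\|_t=\|g\|_{U_t}$. By (F2), this is positive for $g\neq1$.

\begin{lem}\label{gleason}
There is $C$ such that for all large $t$, the norm $\|\cdot\|=\|\cdot\|_t$ has the following properties.
\begin{enumerate}
\item $\|g_1\cdots g_l\|\leq C\sum\|g_i\|$.
\item If $\|g\|,\|h\|\leq1/(Ck)$, then $\|g^kh^{-k}\|\geq k\|gh^{-1}\|/C$.
\item For $0<\epsilon\leq1$, the set $\{g\in\Gamma(e^t):\|g\|\leq\epsilon\}$ is covered by $C$ right translates of $\{g:\|g\|\leq\epsilon/2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We first prove (1) together with
\begin{equation}\label{commutator}
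\|[g,h]\|\leq C\|g\|\|h\|\qquad\text{for }\|g\|,\|h\|\leq1/C.
\end{equation}
It suffices to do so along a subsequence of any sequence $x(t_i)\to(Y,y,G)$. The Lie group $G$ is a good model, in the sense of \cite{BGT}, of the ultraproduct of the approximate groups $\Gamma(e^{t_i})$; compare \cite{Zamora}. By \cite[Proposition 7.2 and Theorem 8.1]{BGT}, both estimates hold, with a uniform constant, for the escape norms of certain symmetric sets $A_i$. These lie between the lifts of two neighborhoods of $1\in G$, which may be chosen as small as we like.

By (F2), the limits of $A_i$ and of $U_{t_i}$ are compact sets without nontrivial subgroups. Hence there is $l$ such that, for large $i$, $g,\dots,g^l\in U_{t_i}$ implies $g\in A_i$, and likewise with the two sets exchanged. So the two escape norms agree up to the factor $l$. This proves (1) and \eqref{commutator}.

For (2), put $w=gh^{-1}$ and $c_j=w^{-1}h^jwh^{-j}$. Then
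\[
g^kh^{-k}=\prod_{j=0}^{k-1}h^jwh^{-j}=w^k\prod_{j=0}^{k-1}w^{-(k-1-j)}c_jw^{k-1-j}.
\]
By (1) and \eqref{commutator}, each factor in the last product has norm at most $C'k\|h\|\|w\|$. So
\[
\|w^k\|\leq C''\big(\|g^kh^{-k}\|+k^2\|h\|\|w\|\big).
\]
We may assume $w\neq1$. Write $1/\|w\|=qk+r$ with $0\leq r<k$. Then (1) gives $1=\|w^{qk+r}\|\leq C'(q\|w^k\|+k\|w\|)$. Hence $\|w^k\|\geq k\|w\|/(2C')$ when $k\|w\|$ is small. After enlarging $C$, we get (2).

For (3), consider a maximal subset with $\|gh^{-1}\|>\epsilon/2$ for all distinct $g,h$. If $\epsilon$ is small, apply the power map with $k=\lfloor1/(C\epsilon)\rfloor$. In every case we obtain a subset of $\Gamma(e^t)$ of the same size with $\|gh^{-1}\|\geq c$, for a fixed $c>0$. Each such $gh^{-1}$ moves some point of $B_{e^t}(\tilde p)$ by at least $c\epsilon_0e^t$. By Bishop--Gromov packing, the size of such a set is bounded.
\end{proof}

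For $g\neq1$ put $u_g(t)=-\ln\|g\|_t$.

\begin{lem}\label{threecircles}
As $t'\to\infty$, uniformly in $g\neq1$ and $t\in[0,t']$,
\[
u_g(t)=\min\{(t-\ln|g|)_+,\,u_g(t')\}+o(t').
\]
\end{lem}
\begin{proof}
We claim that there is $C_0$ with the following property. For every $L$ there is $t_0$ such that, whenever $t\geq t_0$ and $|g|\leq e^t$,
\begin{equation}\label{local}
|u_g(t+s)-\min(a+s,c)|\leq C_0\qquad(0\leq s\leq2L)
\end{equation}
for some $a,c\in\R\cup\{\infty\}$.

First let $\gamma=(v,\rho)\neq1$ be an isometry of an asymptotic cone, with $|v|\leq1$. Let $N_\rho(\epsilon)$ be the least $j$ for which $\rho^j$ moves a point of $B_1(y)$ by more than $\epsilon$. By (F2) and the compactness of the set of cones, these numbers are uniformly comparable for $\epsilon\in[\epsilon_0/4,4\epsilon_0]$. For $j\leq N_\rho(4\epsilon_0)$, the translation part $\sum_{i<j}\rho^iv$ of $\gamma^j$ has length between $j|v|/2$ and $j|v|$. Now let $s\geq0$ and $\epsilon\in[\epsilon_0/2,2\epsilon_0]$. It follows that the least $j$ for which $\gamma^j$ moves a point of $B_{e^s}(y)$ by more than $\epsilon e^s$ is uniformly comparable to
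\[
\min\{e^s/|v|,\,N_\rho(\epsilon_0)\}.
\]

To prove \eqref{local}, fix $L$ and take $t_i\to\infty$ and $|g_i|\leq e^{t_i}$. We may pass to subsequences. If $\|g_i\|_{t_i}$ is bounded below, then $g_i\to\gamma\neq1$, and the preceding estimate gives \eqref{local} for large $i$.

Suppose instead that $\|g_i\|_{t_i}\to0$. The comparison of escape norms in the previous proof gives $\|\cdot\|_{t_i+s}\leq C_L\|\cdot\|_{t_i}$ for $s\in[0,2L]$. Put $k_i=\lfloor1/(CC_L\|g_i\|_{t_i})\rfloor$. By Lemma \ref{gleason}, $\|g_i^{k_i}\|_{t_i+s}$ and $k_i\|g_i\|_{t_i+s}$ agree up to the factor $C$, which is independent of $L$. The first case applies to $g_i^{k_i}$. This proves the claim.

Take $L>4C_0$ and $t_g=\max(t_0,\ln|g|)$. On $[0,t_g]$ the functions $u_g$ are uniformly bounded, since $u_g(t)=0$ for $t\leq\ln|g|$ and $\Gamma(e^{t_0})$ is finite. Consider the increments of $u_g$ over consecutive intervals of length $L$ starting at $t_g$. By \eqref{local} they lie in $[-2C_0,L+2C_0]$. Moreover, once one of them is less than $L-2C_0$, all later ones lie in $[-2C_0,2C_0]$. So for some $c_g\in[0,\infty]$,
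\[
|u_g(t)-\min\{(t-\ln|g|)_+,c_g\}|\leq2C_0t/L+C(L)\qquad(t\geq0).
\]
As $L$ is arbitrary, the lemma follows.
\end{proof}

Let $T$ run through a sequence tending to infinity, and take all limits along a fixed nonprincipal ultrafilter. Put
\[
B_a=\Gamma(e^{aT}),\qquad \Phi(a)=\lim\frac{\phi(aT)}T,\qquad
f_a(\sigma)=\lim\frac1T\ln\#B_a^{\lfloor e^{\sigma T}\rfloor}-\Phi(a).
\]
Powers of sets are product sets. By \eqref{orbit}, $\Phi$ is nondecreasing and $n$-Lipschitz. By the triangle inequality,
\begin{equation}\label{upper}
f_a(\sigma)\leq\Phi(a+\sigma)-\Phi(a).
\end{equation}

\begin{prop}\label{count}
There is $C$ such that for every $\sigma>0$,
\[
\sum_{a\in\{\sigma,2\sigma,\dots\}}\big(\Phi(a)-\Phi(a-\sigma)-f_a(\sigma)\big)_+\leq C\sigma.
\]
\end{prop}
\begin{proof}
We bound the sum over $a\leq J\sigma$, for any $J$. Put $t'=(J+1)\sigma T$ and $P=\{g:\|g\|_{t'}\leq e^{-3\sigma T}\}$. Let $N_a$ be the least number of right translates of $P$ that cover $B_a$, and let $R(a)=\lim T^{-1}\ln N_a$. Then $R$ is nondecreasing. Lemma \ref{gleason}(3) gives $0\leq R\leq C\sigma$ on $[0,J\sigma]$. So it suffices to show that
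\begin{equation}\label{lower}
f_a(\sigma)\geq\kappa:=\big(\Phi(a)-R(a)\big)-\big(\Phi(a-\sigma)-R(a-\sigma)\big).
\end{equation}

By the pigeonhole principle, $\#(B_a^2\cap P^2)\geq\#B_a/N_a$. Next choose a maximal set of $x_i\in B_{a-\sigma}$ with $x_ix_j^{-1}\notin P^8$ for $i\neq j$. By Lemma \ref{gleason}(1) and (3), it has at least $N_{a-\sigma}/C'$ elements. The sets $(B_{a-\sigma}\cap P^4)x_i$ are disjoint, so
\[
\#(B_{a-\sigma}\cap P^4)\leq C'\,\#B_{a-\sigma}^2/N_{a-\sigma}.
\]
Hence there is $S\subset B_a^2\cap P^2$ with $\#S\geq e^{\kappa T-o(T)}$ and $|gh^{-1}|>e^{(a-\sigma)T}$ for all distinct $g,h\in S$.

Put $t=(a+\sigma)T$. For distinct $g,h\in S$, Lemma \ref{threecircles} gives
\[
\|g\|_t,\|h\|_t\leq e^{-\sigma T+o(T)},\qquad \|gh^{-1}\|_t\geq e^{-2\sigma T-o(T)}.
\]
Choose an integer $k=e^{\sigma T-o(T)}$ with $2k+1\leq e^{\sigma T}$ such that Lemma \ref{gleason}(2) applies to all these pairs. Then $z=g^kh^{-k}$ satisfies $u_z(t)\leq\sigma T+o(T)$. On the other hand, $u_z(t')\geq2\sigma T-O(1)$ by Lemma \ref{gleason}(1). Lemma \ref{threecircles} now forces $|z|\geq e^{aT-o(T)}$.

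So for some $r=e^{aT-o(T)}\leq e^{aT}$, the sets $\Gamma(r)g^k$ with $g\in S$ are disjoint. They lie in $B_a^{2k+1}$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}]
The difference quotients $q_j=(\Phi((j+1)\sigma)-\Phi(j\sigma))/\sigma$ lie in $[0,n]$. By \eqref{upper} and Proposition \ref{count}, $\sum(q_{j-1}-q_j)_+\leq C$. So their total variation is at most $2C+n$, for every $\sigma$. Hence $\Phi'$ has bounded variation on $[0,\infty)$, and it has a limit $\mu$ at infinity.

Thus $\Phi(\lambda a)/\lambda\to\mu a$ as $\lambda\to\infty$. By a diagonal argument, we may change the sequence of $T$ so that $\Phi(a)=\mu a$. By \eqref{orbit}, $n-\mu\in[\IV(M),\SV(M)]$. We show that $\mu$ is an integer.

We use the following theorem of Tao \cite[Theorem 1.9]{Tao}. Let $A\ni1$ be a finite symmetric subset of a group with $\#A^{j_0}\leq j_0^D\#A$, where $j_0$ is large in terms of $D$. Then
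\[
\ln\#A^{jj_0}=\ln\#A^{j_0}+f(\ln j)+O_D(1)\qquad(j\geq1),
\]
where $f$ is continuous and piecewise linear, with $O_D(1)$ pieces and integer slopes of size $O_D(1)$. By \eqref{orbit}, this applies to $B_a$ with $D=n+1$ and a fixed $j_0$. So there is $l$, independent of $a$, such that $f_a$ is piecewise linear with integer slopes and fewer than $l$ pieces.

Let $a\to\infty$ through multiples of $l!$. By \eqref{upper} and Proposition \ref{count}, $f_a(i/l)\to\mu i/l$ for $i=0,\dots,l$. Each $f_a$ is linear on at least one of the intervals $[\frac{i-1}l,\frac il]$. So $\mu$ is a limit of integers.
\end{proof}

\section{Ends and blocks}\label{sec:blocks}

We turn to the examples. Fix $n$. From now on every manifold carries an action of $T^2=\{(z_1,z_2):|z_1|=|z_2|=1\}$, not necessarily effective. All metrics, functions and identifications are invariant under $T^2$ and under the translations of the factors $\R^k$ below. Two metrics with $\Ric>0$ on a closed manifold are \emph{isotopic} if, up to an equivariant diffeomorphism, they are joined by a path of such metrics. We will use the formula
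\begin{equation}\label{conformal}
\Ric(e^{-2u}g)=\Ric(g)+\cL u+O(|du|^2),\qquad \cL u=(n-2)\nabla^2u+(\Delta u)g.
\end{equation}

\subsection{Standard ends}
Let $k+m+1=n$, with $k\geq1$ and $m\geq3$. The \emph{density} of a closed Riemannian $m$-manifold $W$ is $\theta(W)=\V(W)/\V(S^m)$. We call $W$ a \emph{link} if $\Ric_W>m-1$. On $\R^k\times(0,\infty)\times W$ put
\[
g_c=dy^2+dr^2+r^2g_W,\qquad \|h\|=\sum_{j\leq2}r^j|\nabla^jh|_{g_c}.
\]
On unit vectors, the metric $a(r)^2dy^2+dr^2+b(r)^2g_W$ has Ricci curvatures
\begin{gather*}
\Ric_{rr}=-k\frac{a''}a-m\frac{b''}b,\qquad
\Ric_{yy}=-\frac{a''}a-(k-1)\frac{a'^2}{a^2}-m\frac{a'b'}{ab},\\
\Ric|_{TW}=\frac{\Ric_W-(m-1)b'^2}{b^2}-\frac{b''}b-k\frac{a'b'}{ab},
\end{gather*}
and no mixed terms. Put $\psi(r)=r^{-1}(\ln r)^{-3/2}$.

\begin{defn}
Such a metric on $\{r\geq r_0\}$ is a \emph{standard end} if $W$ is a link and, as $r\to\infty$,
\[
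a\to1,\quad b'\to1,\quad a'\sim-A\psi,\quad a''\sim A\psi/r,\quad b''\sim-B\psi,
\]
where $mB>kA>0$.
\end{defn}

Far out on a standard end, $\Ric_{rr},\Ric_{yy}\geq c\psi/r$ and $\Ric|_{TW}\geq c/r^2$. Also $\|g-g_c\|\to0$. A rescaled standard end is standard.

\begin{lem}\label{extend}
Let $\Ric_W\geq m-1$, $r_1\geq10$, and $F=r$ or $r^2$. For small $\delta>0$, independently of $W$, the metric $e^{-2\delta F}g_c$ on $\{r\leq r_1\}$ can be modified near $r_1$ and continued with $\Ric>0$ to a standard end with link $(1-O(\delta))g_W$.
\end{lem}
\begin{proof}
By \eqref{conformal}, $\Ric>0$ near $r_1$. Use arclength as the new variable $r$, keeping the value $r_1$. There $a=1+O(\delta)$ and $b=r_1+O(\delta)$, while $a'$ and $b'-1$ are negative and of order $\delta$. Continue $a$ and $b$ as $C^1$ functions by $a'=-A\psi$ and $b''=-nA\psi$; here $A=O(\delta)$. Since $\psi$ is integrable, $a$, $b/r$ and $b'$ remain $1+O(\delta)$, and $b'<1$. So $\Ric|_{TW}>0$. As $0<a''<2A\psi/r$,
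\[
\Ric_{rr}\geq(mn-2k-O(\delta))A\psi/r,\qquad \Ric_{yy}\geq(m-2-O(\delta))A\psi/r.
\]
The Ricci curvatures are affine in $a''$ and $b''$, so we can smooth at $r_1$. Finally absorb $a(\infty)$ into $y$ and $b'(\infty)$ into $g_W$.
\end{proof}

The next lemma adapts the construction of \cite{CN}.

\begin{lem}\label{path}
Let $g_s$, $0\leq s\leq1$, be a smooth path of links with nonincreasing volume. A standard end with link $g_0$ can be changed, arbitrarily far out and keeping $\Ric>0$, into one with link $g_1$.
\end{lem}
\begin{proof}
By Moser's argument, which is equivariant, we may assume that $\tau=\mathrm{tr}_{g_s}\partial_sg_s$ is constant on $W$ for each $s$. Then $\tau\leq0$. Replace $g_W$ by $g_{s(t)}$, where $t=\ln r$ and $s(t)$ increases from $0$ to $1$ on $[L,2L]$, with $\dot s^2+|\ddot s|=O(L^{-2})$.

The Riccati equation shows that $r^2\Ric_{rr}$ changes by
\[
-\dot s\,\tau\,(rb'/b-\tfrac12)+O(L^{-2})\geq-O(L^{-2}).
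\]
The change in $r^2\Ric_{yy}$ is $O(L^{-5/2})$. The changes in $r^2\Ric|_{TW}$ and in the mixed terms $r^2\Ric(\partial_r,TW)$ are $O(L^{-1})$. So $r^2\Ric_{rr}$ and $r^2\Ric_{yy}$ are at least $cL^{-3/2}$, and $r^2\Ric|_{TW}\geq c$. Since $L^{-2}\ll L^{-3/2}$, we have $\Ric>0$ for large $L$.
\end{proof}

\begin{lem}\label{glue}
Let $g_2$ be a metric on $\{0<r\leq r_2\}$ with $\Ric>0$ and $\|g_2-g_c\|=O(r)$. There is $\eta>0$ with the following property. Let $g_1$ be a metric on $\{r\geq r_0\}$ with $\Ric>0$ and $\|g_1-g_c\|\leq\eta$. For every large $R$ there is a metric with $\Ric>0$ on $\{r_0\leq r\leq Rr_2\}$ that equals $g_1$ near $r_0$, and equals $g_2$ dilated by $R$ near $Rr_2$. It is bi-Lipschitz to $g_c$, uniformly in $R$.
\end{lem}
\begin{proof}
Let $\kappa=1-1/n$. For $g_c$ we have $\cL r^\kappa\geq cr^{\kappa-2}$; the smallest eigenvalue is the radial one, $\kappa((n-1)(\kappa-1)+m)r^{\kappa-2}$. Multiply $g_2$ by $\exp(-2\delta\chi r^\kappa)$, where $\chi$ is a cutoff equal to $1$ near $r=0$ and $\delta$ is small. The new metric $g_c+h_2$ has $\Ric>0$. Since $\Ric(g_2)-\Ric(g_c)=O(1/r)$, on some $\{r\leq r_3\}$ we have
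\[
\|h_2\|\leq Cr^\kappa,\qquad \Ric(g_c+h_2)-\Ric(g_c)\geq cr^{\kappa-2}.
\]

Write $g_1$, dilated by $1/R$, as $g_c+h_1$. Then
\[
\Ric(g_c+h_1+h_2)=\Ric(g_c+h_1)+\Ric(g_c+h_2)-\Ric(g_c)+O(r^{-2}\|h_1\|\|h_2\|).
\]
This is positive on $\{r_0/R\leq r\leq r_3\}$ if $\eta$ is small. Cutting off $h_1$ on $[r_3/2,r_3]$ preserves $\Ric>0$ if $\eta$ is small. Cutting off $h_2$ on $[2r_0/R,3r_0/R]$ is an $O(R^{-\kappa})$ perturbation of $g_1$ on a fixed annulus, so it preserves $\Ric>0$ for large $R$. Now dilate by $R$.
\end{proof}

\subsection{Caps}
Let $Z$ be closed, with $\dim Z\geq2$ and $\Ric_Z\geq\dim Z-1$. A \emph{cap} over $Z$ is a compact simply connected manifold $X$ with $\Ric>0$ and boundary collar $d\rho^2+b(\rho)^2g_Z$, where $b=\cos(c\rho)$ and $\rho\leq0$. Hemispheres are caps.

Cut the collar at a place where $0<b'<1$. Continue $b$ as a concave function whose slope is eventually a constant $\lambda$, depending smoothly on $\lambda\in(0,\lambda_0]$. Shift $\rho$ so that $b=\lambda\rho$ at infinity. We get a complete manifold $X_\lambda$ with $\Ric\geq0$, whose end is the cone over $Z_\lambda=(Z,\lambda^2g_Z)$. By its \emph{warped part} we mean the added region together with a short piece of the original collar, on which $0<b'<1$.

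There is a function $\varphi$ on $X_\lambda$ with $\Delta\varphi>0$ that equals $\rho$ at infinity and is convex outside the original cap. To see this, solve $\Delta\varphi_1=1$ on the cap and cut $\varphi_1$ off in the collar. Add a large multiple of a convex nondecreasing function of $\rho$ that vanishes further inside, has positive slope from the cutoff region on, and is eventually linear. Then normalize.

On a product $\R^j\times X_\lambda$ of dimension $n$, the form $\cL\varphi$ is positive on the kernel of $\Ric$. So on any $\{\rho\leq\rho_1\}$, for small $\delta>0$,
\begin{equation}\label{positive}
\Ric+\delta\cL\varphi\geq c\delta.
\end{equation}
Together with \eqref{conformal} and Lemmas \ref{extend} and \ref{path}, this gives the following.

\begin{lem}\label{fill}
Let $B$ be a cap over $W^m$. For every small $\theta>0$, the manifold $\R^k\times\mathrm{int}\,B$ has a complete metric with $\Ric>0$ and a standard end whose link is $W$ rescaled to density $\theta$. \qed
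\end{lem}

\subsection{Blocks}
We use three flat $(k+1)$-manifolds $E$, each with a hypersurface $S$:
\[
\begin{array}{lll}
\text{(D)}& E=\R^k\times\R/\Z, & S=\R^k\times\{0\};\\
\text{(U)}& E=\R^{k-1}\times\CC\quad(k\geq2), & S=\{|y_1|=1\};\\
\text{(H)}& E=\R^k\times\R, & S=\{|y_1|=1\}.
\end{array}
\]
In (U) and (H), $y_1$ is the coordinate in the last factor. In (D) we put $y_1=0$. Fix a smooth positive function $s$ on $E\setminus S$ that equals the distance to $S$ near $S$, and equals $|y_1|$ where $|y_1|\geq2$. It depends only on the last factor, and in (U) only on $|y_1|$.

To each component of $E\setminus S$ assign a cap over one manifold $Z^{m-1}$. In (D) and (U) all the caps are hemispheres. On the warped part of $X_\lambda$ define $q$ and $P$ by
\[
q'=\sqrt{1-b'^2},\qquad q=\sqrt{1-\lambda^2}\,\rho\ \text{ at infinity},\qquad P=(b^2+q^2)/2.
\]
In (D) and (U), use these formulas on all of $X_\lambda$, which is rotationally symmetric. In (H), cut $P$ off radially to $0$ within the original collar. Put $\sigma=\epsilon s$. On the product of each component with its $X_\lambda$ define
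\[
g_\epsilon=dy^2+\sigma^2g_{X_\lambda}+2\sigma\,d\sigma\,dP+2P\,d\sigma^2 .
\]

Choose $\rho_1$ beyond which $b=\lambda\rho$, $P=\rho^2/2$ and $\varphi=\rho$. We call the regions $\{\rho\leq\rho_1\}$, which include the caps, the \emph{tubes}. Put $w=\sigma\varphi$. Outside the tubes,
\[
g_\epsilon=dy^2+dw^2+\lambda^2w^2g_Z,
\]
the product metric of $E\times C(Z_\lambda)$. So the pieces join smoothly across $S\times\{w>0\}$. The resulting manifold is the \emph{block}. It has an outer end, and one inner end for each component of $S$.

Put $r^2=|y_1|^2+2\sigma^2P$. Where $s=|y_1|$, dilating $y_1$ is a homothety of the factor transverse to the other coordinates of $E$, and its generator is the gradient of $r^2/2$. So for small $\epsilon$, the region $\{r\geq3\}$ is the product of a flat factor and the end of a cone with radius $r$. Call its cross-section $W^{\mathrm{out}}_{\epsilon,\lambda}$. It has dimension $m-1$, $m+1$ and $m$ in the cases (D), (U) and (H).

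In the same way, each inner end in (D) and (H) is a punctured neighborhood of the axis in $\R^k\times C(W^{\mathrm{in}}_{\epsilon,\lambda})$. In (U) write $y_1=(1+x)e^{i\vartheta}$. Then $g_\epsilon$ differs from such a product, with $\vartheta$ as one of the flat coordinates, by $(2x+x^2)d\vartheta^2$.

\begin{lem}\label{block}
Let $\epsilon$ be small, locally uniformly in $\lambda$. Then the cones over $W^{\mathrm{in}}_{\epsilon,\lambda}$ and $W^{\mathrm{out}}_{\epsilon,\lambda}$ have $\Ric\geq0$. The block has a metric with $\Ric>0$ such that:
\begin{enumerate}
\item after a constant rescaling, each inner end satisfies the hypothesis on $g_2$ in Lemma \ref{glue}, with $W=W^{\mathrm{in}}_{\epsilon,\lambda}$;
\item the outer end is standard, and its link is $W^{\mathrm{out}}_{\epsilon,\lambda}$ rescaled by a factor $1-O(\sqrt\epsilon)<1$.
\end{enumerate}
Here flat circle factors are unwrapped. In \textup{(U)} the metric is also invariant under the rotations of $\CC$.
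\end{lem}
\begin{proof}
Outside the tubes $\Ric(g_\epsilon)\geq0$. Near a point of a tube, measure lengths in units of the value of $\sigma$ at that point. The first derivatives of $\sigma$ become $O(\epsilon)$, and the higher ones become $O(\epsilon\sigma)$. So $g_\epsilon$ and $w$ are $O(\epsilon)$-close in $C^2$ to the product metric of $\R^{k+1}\times X_\lambda$ and to $\varphi$. By \eqref{positive}, on the tubes in $\{r\leq10\}$ we have
\begin{equation}\label{tube1}
\cL w\geq c/\sigma-C\sigma\,\Ric(g_\epsilon),\qquad |\nabla^2r^2|\leq C\epsilon/\sigma,\qquad |dw|\leq C.
\end{equation}
We claim that there we also have
\begin{equation}\label{tube2}
\Ric(g_\epsilon)\geq-C\epsilon/\sigma,
\end{equation}
and that $\Ric(g_\epsilon)\geq0$ wherever $s$ is locally affine or equals $|y_1|$.

Consider first the part where $P=(b^2+q^2)/2$. There $g_\epsilon$ is a warped product with fiber $Z$. Replacing $Z$ by the unit sphere can only lower $\Ric$. After this replacement, $g_\epsilon$ is the metric of the graph of
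\[
F(y,z)=\sigma\,\mathsf q(|z|/\sigma),\qquad z\in\R^m,
\]
where $\mathsf q$ is defined by $q=\mathsf q(b)$. The function $\mathsf q$ is increasing and convex, and $\mathsf q(b)$ is proportional to $b$ for large $b$. Hence $\mathsf q-b\mathsf q'\geq0$. The Hessian of $F$ is the sum of a nonnegative form of size $O(1/\sigma)$ and $(\mathsf q-b\mathsf q')\nabla^2\sigma$. The Gauss equation gives both assertions.

The remaining part occurs only in (H), and $\Ric_X>0$ on it. In the units above, $\Ric(g_\epsilon)=\Ric_X+O(\epsilon)$. Its $y_1y_1$-entry is a smooth function of the derivatives of $\sigma$. It vanishes when they do, and is unchanged under $y_1\mapsto-y_1$. So it is $O(\epsilon^2)$. Therefore $\Ric(g_\epsilon)\geq-C\epsilon^2/\sigma^2$ in the original units, which gives \eqref{tube2} away from $S$. Where $s$ is affine, in particular near $S$, the metric is $\R^k$ times a cone. The radial direction then lies in the kernel of $\Ric$, and $\Ric$ is positive on $TX$. So $\Ric\geq0$ there. This proves the claim and the first assertion of the lemma.

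Let $\chi(r)$ be a cutoff equal to $1$ for $r\leq4$ and to $0$ for $r\geq5$. Put $u=\sqrt\epsilon\,r^2+K\epsilon\chi w$. By \eqref{conformal}, on $\{r\leq10\}$,
\[
\Ric(e^{-2u}g_\epsilon)=\Ric(g_\epsilon)+K\epsilon\chi\cL w+\sqrt\epsilon\,\cL r^2+O_K(\epsilon).
\]
On the tubes in $\{r\leq3\}$ this is at least $(cK-C)/s-O_K(\epsilon)$, by \eqref{tube1} and \eqref{tube2}. Fix $K>C/c$. Everywhere else the first two terms have nonnegative sum, and $\cL r^2\geq2$. So $\Ric>0$ for small $\epsilon$.

Lemma \ref{extend}, with $r_1=10$, gives (2). At an inner end, the signed distance to $S$, the function $w$ and the function $\sigma^2P$ are smooth and homogeneous on the inner cone, of degrees $1$, $1$ and $2$. This gives (1).
\end{proof}

We next identify the cross-sections up to isotopy. In (D) and (U), their cones are graphs of convex homogeneous functions $F$. The graphs of $\tau F$, $0\leq\tau\leq1$, give isotopies to round spheres with linear actions.

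In (H), a cross-section consists, after scaling by $1/\epsilon$, of the inner parts of two caps $X,X'$, joined by a warped product over an interval with fiber $Z$. The warping function is strictly concave, because $\Ric>0$. Strictly concave functions with given germs at the two ends form a convex set, once we describe them by $d\rho/db'$ as a function of the slope $b'$. All of them give $\Ric>0$, since $|b'|<1$. So the cross-section is isotopic to $X\cup_ZX'$, whenever this union is smooth. At an inner end, $X$ and $X'$ are the two adjacent caps. At the outer end they are the caps of the two unbounded components.

For a closed manifold $W$ with a fixed metric of positive Ricci curvature, a \emph{$(W,\theta)$-end} is a standard end whose link is $W$ rescaled to density $\theta$.

\begin{prop}\label{transition}
Fix a kind of block and its caps. For each of its ends fix a metric in the isotopy class just described, denoted by $W^{\mathrm{in}}$ or $W^{\mathrm{out}}$. There is $\theta_0>0$ such that the following holds whenever $0<\theta'<\theta<\theta_0$. Suppose that a $(W^{\mathrm{in}},\theta)$-end is given for each inner end. Then for all large $R$, these ends can be truncated and joined to one fixed block dilated by $R$. The result has $\Ric>0$ and a $(W^{\mathrm{out}},\theta')$-end.
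\end{prop}
\begin{proof}
For a metric with $\Ric>0$, let $\hat\theta$ be the supremum of the densities of its multiples that are links. By Lemma \ref{path}, we can always lower the density of an end. We can also carry an end of density $\theta_1$ along any isotopy on which $\hat\theta>\theta_1$.

Let $W_{\epsilon,\lambda}$ be any of the cross-sections. By Lemma \ref{block}, $\hat\theta(W_{\epsilon,\lambda})\geq\theta(W_{\epsilon,\lambda})$. Its cone differs from a product $\R^j\times C(Z_\lambda)$ only in the tubes. So
\[
\theta(W_{\epsilon,\lambda})=\lambda^{m-1}\theta(Z)+\epsilon^m\cdot(\text{a smooth function of }\epsilon\geq0\text{ and }\lambda).
\]
Fix a small $\epsilon_1$ and isotopies from the chosen metrics to the $W_{\epsilon_1,\lambda_0}$. Take $\theta_0<\lambda_0^{m-1}\theta(Z)$ smaller than $\hat\theta$ along these isotopies and along $W_{\epsilon,\lambda_0}$, $0<\epsilon\leq\epsilon_1$.

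Choose $\lambda$ with $\theta'<\lambda^{m-1}\theta(Z)<\theta$. Choose $\epsilon$ so small that the densities at all ends of the block lie in $(\theta',\theta)$, and that $\theta(W_{\epsilon,\lambda'})$ is increasing in $\lambda'\in[\lambda,\lambda_0]$. We can then pass between each chosen metric and $W_{\epsilon,\lambda}$, in either direction, at any density below $\theta(W_{\epsilon,\lambda})$.

For the inner ends, use a density so close to $\theta(W^{\mathrm{in}}_{\epsilon,\lambda})$ that Lemma \ref{glue} applies far out, and glue. For the outer end, use the density $\theta'$.
\end{proof}

\section{Changing the torus action on a sphere}\label{sec:torus}

Let $\mathbb S^m$ be the unit sphere of $\CC^2\oplus\R^{m-3}$ with the standard $T^2$-action. Let $\mathbb S^m_*$ be the same sphere with $(z_1,z_2)$ acting as $(z_1,z_1z_2)$.

\begin{prop}\label{bundle}
For $m\geq4$ there is a closed $T^2$-manifold $W^m$ with an isotopy class of metrics of positive Ricci curvature that contains:
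\begin{enumerate}
\item the boundary of a cap $B$;
\item a union of caps $X\cup_ZD$, where $D\cup_ZD$ is isotopic to $\mathbb S^m$;
\item a union of caps $X_*\cup_{Z_*}D_*$, where $D_*\cup_{Z_*}D_*$ is isotopic to $\mathbb S^m_*$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to cut along totally geodesic hypersurfaces $Z$ with $\Ric_Z>0$, by the following standard argument (cf.\ \cite{GY}). For small $c$, the metric $g'=d\rho^2+\cos^2(c\rho)g_Z$ has $\Ric>0$ near $Z$, and it has the same $1$-jet along $Z$ as the given metric $g$. Take a cutoff $\chi(\rho)$ with tiny support and with $|\rho\chi'|+|\rho^2\chi''|$ small. For $\tau\in[0,1]$, the Ricci tensor of $g+\tau\chi(g'-g)$ is close to a convex combination of those of $g$ and $g'$. This isotopy, followed by a rescaling, produces the required collars.

Put $q=m-2\geq2$. We first work on $S^2\times S^q$, and twist it at the end.

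\emph{Step 1: a movable surgery.} This is a version of the surgery of Sha--Yang \cite{SY}. Let $H=\{x_1\geq0\}$ be a hemisphere of the unit sphere in $\R^2\oplus\CC\oplus\R^{m-4}$, where $x_1,x_2$ are the coordinates of $\R^2$. The metric of $\mathbb S^m$ is $g_H+x_1^2d\omega_1^2$. The first circle shifts $\omega_1$, and the second rotates $\CC$.

For $\tau\in[0,\pi/4]$ use polar coordinates $g_H=dr^2+h^2g_{S^q}$, $h=\sin r$, about the point $(\cos\tau,\sin\tau,0)$. The ball $\{r\leq\frac15\}$ lies in $\{x_1>\frac12\}$. Choose a smooth function $\chi(r)$ that vanishes for $r\geq\frac1{10}$, such that $\chi'<0$ on $(0,\frac1{10})$ and $\chi'$ vanishes to infinite order at $0$. Put
\[
U(r)=1-\mu\Big(C+\int_r^1\chi h^{-q}\Big).
\]
For small $\mu$, this has a simple zero $r_\mu$ with $r_\mu^{q-1}\asymp\mu$. Put $c_\mu=2/U'(r_\mu)\asymp r_\mu$. The metric
\[
U^{-1}dr^2+c_\mu^2U\,d\omega_1^2+h^2g_{S^q}\qquad(r\geq r_\mu)
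\]
closes smoothly at $r_\mu$. Its Ricci curvatures in the directions of $\omega_1$, $r$ and $S^q$ are
\[
-\frac{\mu\chi'}{2h^q},\qquad -\frac{\mu\chi'}{2h^q}+qU,\qquad \frac G{h^2}+qU,
\]
where $G=(q-1)(1-U)-hh'U'$. We have
\[
G(\tfrac1{10})=(q-1)\mu C,\qquad G'=-\mu\chi'h^{1-q}h'-(q-2)\mu\chi h^{2-q}.
\]
So $G>0$ if we fix $C>\int|\chi'|h^{1-q}$. Then $\Ric>0$ for $r<\frac1{10}$.

On $\{\frac1{10}\leq r\leq\frac15\}$ the circles have a small constant radius $c$. Keep this radius, and interpolate from $U^{-1}dr^2$ to $dr^2$; this is an $O(\mu)$ change. Outside the ball use $g_H+f(x_1)^2d\omega_1^2$. Here $f$ is concave, $f(x_1)=x_1$ near $0$, and $f=c$ for $x_1\geq\frac12$.

Write $f$ for the radius of the circles everywhere. For small $\mu$ the Ricci curvature is positive, except that its value $-\Delta f/f$ in the circle direction vanishes on the compact set where $f=c$. On that set $\Delta x_1<0$. Multiply $f$ by $1+\eta\zeta$, where $\eta$ is small and $\zeta$ is $x_1$ cut off radially near $r=r_\mu$ and near $x_1=0$. Now $\Ric>0$ everywhere.

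We have an isotopy, parametrized by $\tau$, in which the surgery region moves rigidly. At $\tau=0$ the metric is a warped product $g_2+h^2g_{S^q}$ on $S^2\times S^q$. At $\tau=\pi/4$, the ball $D=\{x_2\leq0\}$ misses the surgery region, and its boundary $Z$ is totally geodesic. The same computation, on the hemisphere of dimension $m-2\geq2$, gives $\Ric_Z>0$. The double of $D$ is $g_H+f(x_1)^2d\omega_1^2$. The conditions for $\Ric>0$ are $f\Ric_H>\nabla^2f$ and $\Delta f<0$. They are linear in $f$, so this double is isotopic to $\mathbb S^m$.

\emph{Step 2: isotopy to a product.} Shrinking $g_{S^q}$ by a constant preserves $\Ric>0$. For a compact family, enough shrinking makes the fiber directions positive. So we only need to keep $\Ric(g_2)-q\nabla^2h/h$ positive on $S^2$. Put $\bar g=h^qg_2$ and $u=h^{q+1}$, and let $\bar K$ be the curvature of $\bar g$. The conformal change formulas give
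\[
u\Big(\Ric(g_2)-q\frac{\nabla^2h}h\Big)=\Big(\bar Ku-\frac q{2(q+1)^2}\frac{|du|^2_{\bar g}}u\Big)\bar g-\frac q{q+1}(\bar\nabla^2u)^\circ,
\]
where $\circ$ denotes the trace-free part. Taking the trace shows that $\bar K>0$. So the right side is positive for $u=1$ as well. It is concave in $u$, so we can move $u$ linearly to $1$, keeping $\bar g$ fixed. Then move $\bar g$ to a round metric by scaling the logarithm of the conformal factor; this preserves $\bar K>0$. We reach a product of round spheres.

\emph{Step 3: twisting.} Let $L\to S^2$ be the equivariant complex line bundle on whose fibers over the poles $\{x_1=0\}$ and $\{r=r_\mu\}$ the torus acts by $z_2$ and $z_1z_2$. Let $W$ be the sphere bundle of $L\oplus\R^{m-3}$. Choose an invariant connection $\mathcal A$ whose curvature $F$ is supported in the surgery region.

All the metrics above are invariant under $O(2)$ acting on $\CC$. So they have the form $g_0+p^2d\omega_2^2$, where $g_0$ is the metric of the fixed hypersurface of a reflection. We transfer them to $W$ by
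\[
g_0+p^2d\omega_2^2\ \longmapsto\ g_0+Q(p)^2(d\omega_2+\mathcal A)^2.
\]
Here $Q(p)=p$ near $0$, and $\kappa=pQ'/Q$ decreases from $1$ to $1-\eta$. Such a $Q$ is concave. For fixed $\eta$, we can make $Q$ as small as we like on a bounded range of $p$, by letting $\kappa$ decrease close to $0$.

Without $\mathcal A$, the Ricci tensor has the two blocks
\[
\Ric(g_0)-\kappa\frac{\nabla^2p}p-\frac{Q''}Q\,dp^2,\qquad -\kappa\frac{\Delta p}p-\frac{Q''}Q|dp|^2.
\]
In a compact family, $\nabla^2p/p$ is bounded. So for small $\eta$ both blocks have a positive lower bound independent of $Q$. The connection adds diagonal terms $O(Q^2|F|^2)$ and mixed terms of size
\[
\tfrac12Q^{-2}|\mathrm{div}(Q^3F)|=O(Q)+O\big(Q'|F(\nabla p,\cdot)|\big).
\]
By symmetry $F(\nabla p,\cdot)=O(p)$, and $pQ'\leq Q$. So all added terms are $O(\max Q)$. Thus a single $Q$ gives $\Ric>0$ for any given compact family of metrics and connections.

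We include the metric of $Z$ in this family. Near $D$ the connection is trivial, so $Z$ remains totally geodesic with $\Ric_Z>0$. The isotopy class of the double of $D$ is unchanged, by linear interpolation between $Q(p)$ and $p$. This gives (2).

Exchanging the roles of the two poles of $S^2$ gives (3). Both constructions are isotopic to transfers of the same product metric, with different connections. Interpolating the connections shows that they lie in one isotopy class.

Finally, transfer the product metric of $S^2\times S^{q+1}$ with the same $Q$. Then $W$ is the fixed hypersurface of a reflection, and either side of it gives (1).
\end{proof}

\begin{cor}\label{twist}
Let $m\geq4$, and let $0<\theta'<\theta$ be small. An $(\mathbb S^m,\theta)$-end can be truncated and continued, with $\Ric>0$ and without creating other ends, to an $(\mathbb S^m_*,\theta')$-end. The construction is invariant under $\R^k\times T^2$.
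\end{cor}
\begin{proof}
Apply Proposition \ref{transition} twice, with blocks of kind (H) and an intermediate density.

First assign $D,D,X$ to the three components of $E\setminus S$, in order. The inner cross-sections are isotopic to $\mathbb S^m$ and $W$, and the outer one to $W$. Attach the given end to the first inner end. Attach the manifold $\R^k\times\mathrm{int}\,B$ of Lemma \ref{fill} to the second.

Next assign $D_*,X_*,D_*$. Both inner cross-sections are isotopic to $W$, and the outer one to $\mathbb S^m_*$. Attach the end just obtained and another copy of $\R^k\times\mathrm{int}\,B$.
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{sec:examples}

Let $n=\lceil\beta\rceil+1$. A \emph{stage of order $v=m+1$} is a complete $n$-manifold with $\Ric>0$ and one end, of the following form. The end is the quotient of an $(\mathbb S^m,\theta)$-end by a lattice $\Lambda\subset\R^k$ acting by
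\[
\gamma\cdot(y,r,x)=(y+\gamma,r,\chi(\gamma)x),
\]
where $\chi=(\chi_1,\chi_2):\Lambda\to T^2$ is a homomorphism. We require that:
\begin{itemize}
\item the inclusion of the end identifies $\Lambda$ with the fundamental group;
\item $\chi_2=1$, and $\chi_1$ has finite order $N$;
\item the Gram matrix of $\Lambda$ is rational up to a common factor.
\end{itemize}
We also mark a primitive element $\gamma_0\in\Lambda$. Lemma \ref{fill}, applied to a hemisphere, gives an initial stage $S^1\times\R^{n-1}$ of order $n-1$.

We describe two ways to pass to a new stage, of any prescribed smaller density. In both we first forget the action of the second circle, as we may since $\chi_2=1$. We then use hemispheres over the unit sphere $Z$ of $\CC\oplus\R^{m-2}$.

\medskip
\emph{The down step, from $v\geq5$ to $v-1$.} Apply Proposition \ref{transition} with a block of kind (D), and divide by $\Lambda$. The new lattice is $\Lambda\oplus\Z e$, up to scale. Here $e\perp\Lambda$ has length proportional to $R$, and $\chi(e)=1$. The Gram matrix is rational up to scale for a dense set of $R$. The number $N$ is unchanged.

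\medskip
\emph{The up step, from $v\leq n-2$ to $v+1$.} Now $k\geq2$. Complete $\gamma_0$ to a basis of $\Lambda$ with last vector $e$. If the previous step was a down step, let $e$ be the vector it added, and take the others from the older lattice. There is $\gamma'$ in the span of the other basis vectors such that $\chi_1(e+\gamma')$ generates $\chi_1(\Lambda)$. This holds because a generator of a quotient of a finite cyclic group lifts to a generator. For a large integer $j$ put
\[
\ell=e+\gamma'+jN\gamma_0,\qquad \chi_1(\ell)=\exp(-2\pi i\,a/N),
\]
where $0\leq a<N$ and $\gcd(a,N)=1$. The integer $a$ does not depend on $j$.

Write $y=y_0+\vartheta(y)\ell/2\pi$ with $y_0\perp\ell$. The map
\[
(y,r,x)\longmapsto\big(y_0,\ e^{i\vartheta},\ r,\ e^{ia\vartheta/N}x\big),
\]
in which the first circle acts on $x$, identifies the end modulo $\Z\ell$ with the model of the inner end of a block of kind (U). The dilation $R$ is proportional to $|\ell|$. The rotation of $x$ changes the metric of the undilated block by $O(r)$ in the norm $\|\cdot\|$, uniformly in $a/N\in[0,1]$. So Lemma \ref{glue} and Proposition \ref{transition} apply with this identification, with constants independent of $a/N$.

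The new lattice $\Lambda/\Z\ell$ is the projection of $\Lambda$ to $\ell^\perp$. It is again rational up to scale, and the image of $\gamma_0$ is primitive. It acts on the outer link $\mathbb S^{m+1}$ through
\[
\chi_1'(\gamma)=e^{ia\vartheta(\gamma)/N}\chi_1(\gamma),\qquad \chi_2'(\gamma)=e^{i\vartheta(\gamma)}.
\]
These characters have finite order, and $(\chi_1')^N(\chi_2')^{-a}=1$.

Since $m+1\geq4$, Corollary \ref{twist} lets us replace $(\chi'_1,\chi'_2)$ by $(\chi'_1,\chi'_1\chi'_2)$. Isometries of the sphere let us exchange the two characters or invert either one. Products of these operations give all of $GL_2(\Z)$, and $(N,-a)$ is primitive. So finitely many of them make the second character trivial. We distribute the allowed loss of density among them. These operations depend on $(N,a)$, but not on $R$ or on the lattice. This completes the up step.

\medskip
It remains to check the condition on the fundamental group. Consider any block after its inner ends have been filled, and let $\bar S\subset\bar E$ be the quotients of $S\subset E$ by the lattice. Over the complement of a thin neighborhood of $\bar S$, the manifold is a bundle with simply connected fibers $X_\lambda$. Over each component of that neighborhood, it retracts to the attached piece, whose fundamental group is that of the component of $\bar S$. By van Kampen's theorem the fundamental group is $\pi_1(\bar E)$, which is the new lattice.

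\begin{proof}[Proof of Theorem \ref{examples}]
Let the orders $v_0=n-1,v_1,v_2,\dots$ run in unit steps from $\lceil\beta\rceil$ down to $\lfloor\alpha\rfloor\geq4$, then back up, and so on forever. Only finitely many kinds of blocks and caps occur. So we can fix densities that decrease strictly to some $\theta_\infty>0$ and are small enough for all of them.

Step $j$ produces the stage of order $v_j$. Let $R_j=e^{t_j}$ be the dilation of its block of kind (D) or (U). Each step changes the metric only far out. In the limit we get a complete manifold $M$ with $\Ric>0$. Its fundamental group is the direct limit of the lattices. Infinitely many of them equal $\Z\gamma_0$, so $\pi_1(M)=\Z$.

Below, $C_j$ denotes a constant that depends only on $j$ and, if step $j$ is an up step, on the value of $N$ before that step. It does not otherwise depend on the dilations. Step $j+1$ can be carried out once $t_{j+1}-t_j\geq C_j$, subject to the arithmetic conditions on $R_{j+1}$ above.

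Put $\nu(t)=\ln\V(B_{e^t}(p))$. By induction, the part of $M$ inside the standard end of stage $j$ has diameter at most $C_jR_j$. From there out to radius $R_{j+1}/C_j$, the metric is $C_j$-bi-Lipschitz to the quotient of $g_c$ by the lattice. By volume doubling, a ball $B_R(p)$ in this range has volume comparable to that of $\{R\leq r\leq2R\}$, and so to $R^{v_j}$ times the covolume of the lattice. Bishop--Gromov handles the two remaining ranges of radii. We obtain
\begin{equation}\label{slope}
|\nu(t)-\nu(t_j)-v_j(t-t_j)|\leq C_j\qquad(t_j\leq t\leq t_{j+1}).
\end{equation}

We now choose the $t_j$. Take $t_1$ very large. If $v_j\in[\alpha,\beta]$, take $t_{j+1}$ very large compared with everything already determined. Then $\nu(t_{j+1})/t_{j+1}=v_j+o(1)$. If $j\geq1$ and $v_j\notin[\alpha,\beta]$, take
\[
t_{j+1}=\frac{t_j}{v_j-\beta}+O(1)\ \text{ if }v_j>\beta,\qquad
t_{j+1}=\frac{t_j}{\alpha-v_j}+O(1)\ \text{ if }v_j<\alpha.
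\]
Both denominators lie in $(0,1)$.

These last choices are admissible. Since $[\alpha,\beta]$ contains an integer, $v_{j-1}\in[\alpha,\beta]$, so $t_j$ was free to be very large. Moreover $C_j$ and $C_{j+1}$ are known before $t_j$ is chosen. Indeed, if $v_j>\beta$, then step $j+1$ is a down step. If $v_j<\alpha$, then step $j$ is a down step, which does not change $N$. In this second case $\gamma'$ and $N\gamma_0$ belong to the older lattice, and $|e|\leq C_jR_j$. So for large $t_j$, the length $|\ell|$ in step $j+1$ can be prescribed within a factor of $2$, as required. Thus all the steps can be carried out with $C_j=o(t_j)$.

By \eqref{slope}, up to $o(1)$ the ratio $\nu(t)/t$ moves monotonically toward $v_j$ on $[t_j,t_{j+1}]$. It ends at $v_j$ if $v_j\in[\alpha,\beta]$. If $v_j>\beta$, then $\nu(t)=v_jt-t_j+o(t_j)$, so it ends at $\beta$. If $v_j<\alpha$, then $\nu(t)=v_jt+t_j+o(t_j)$, so it ends at $\alpha$. Hence $\IV(M)=\alpha$ and $\SV(M)=\beta$.

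Finally we check that $\tilde M$ is noncollapsed. At each stage of order $n-1$, we leave untouched an annulus $\{R\leq r\leq2R\}$ of the standard end with $R=C_jR_j$. We take it so far out that $a$ and $b/r$ lie in $[\frac12,2]$ on it, and that it lies in $B_{3R}(p)$. The lattice of this stage is all of $\pi_1(M)$. So the preimage of the annulus in $\tilde M$ is $\R\times[R,2R]\times S^{n-2}$. Its part $\{|y|\leq R\}$ has volume at least $c(n)\theta_\infty R^n$, and lies within distance $C(n)R$ of a lift of $p$. This holds for arbitrarily large $R$. By Bishop--Gromov, $\tilde M$ has Euclidean volume growth.
\end{proof}

\end{document}
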